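\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\tikzset{
  mixed/.style={circle,draw,fill=white,minimum size=7pt,inner sep=0pt},
  pure/.style={circle,draw,fill=black,minimum size=7pt,inner sep=0pt},
  wt/.style={font=\small,inner sep=2pt}
}

\title{A short NP-completeness proof for proper\\ $\{a,b\}$-edge-weightings of cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A weighting of the edges of a graph by two distinct integers $a$ and $b$ is \emph{proper} if no two adjacent vertices have the same sum of incident weights.
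Madarasi and Simon proved that, for all fixed $a\neq b$, the existence of such a weighting is NP-complete on simple cubic planar graphs.
Their reduction uses a clause gadget with $40$ vertices and rests on three exhaustive enumerations.
We give a reduction whose clause gadget is a path on four vertices.
One identity for alternating sums along a path replaces all three enumerations.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and fix distinct integers $a$ and $b$.
An \emph{$\{a,b\}$-edge-weighting} of $G$ is a map $w:E(G)\to\{a,b\}$.
The \emph{label} of a vertex $v$, written $z_w(v)$ or $z(v)$, is the total weight of the edges at $v$.
We call an edge $uv$ \emph{proper} if $z(u)\neq z(v)$, and we call $w$ \emph{proper} if all edges are.
A $2$-edge-coloring is \emph{locally irregular} if the two endpoints of every edge are incident with different numbers of edges of its color.

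\subsection{Our results}

Theorem~\ref{thm:main} states that it is NP-complete to recognize the simple cubic planar graphs with a proper $\{a,b\}$-edge-weighting.
This is the main theorem of Madarasi and Simon~\cite[Theorem~2.2]{MS}, and our contribution is a simpler proof.
Corollary~\ref{cor:irregular} recovers their consequence for locally irregular $2$-edge-colorings.

The proof in~\cite{MS} encodes the condition that exactly two of four variables are true in several stages.
An eight-vertex core imposes a different linear relation, and two inverting gadgets with $16$ vertices each convert it into the required one.
The core is analyzed by two exhaustive enumerations, and the variable gadget and the inverting gadgets depend on a third.

The new idea is to treat the four variables of a clause unequally: three of them are joined to the clause once, and the fourth is joined to it three times.
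A path on four vertices then imposes the required condition by itself, so neither a core nor an inverting gadget is needed.
With weights $\pm1$, the identity in Lemma~\ref{lem:path} verifies both the clause gadget and the variable gadget, and a single formula turns a satisfying assignment into a proper weighting.
The only hardness result we quote is that of planar \textsc{Monotone 2-in-4-SAT}.
The proof in~\cite{MS} starts from the same problem with the further restriction that each variable occurs exactly three times, which we do not use.

\subsection{Motivation and previous results}

Karo\'nski, \L uczak, and Thomason~\cite{KLT} conjectured that the weights $1,2,3$ suffice to distinguish adjacent vertices in every graph with no isolated edge, and Keusch~\cite{Keusch} proved this.
With only the weights $1$ and $2$, existence is NP-complete, as shown by Dudek and Wajc~\cite{DW}.
Dehghan, Sadeghi, and Ahadi~\cite{DSA} obtained hardness on cubic graphs, as did Havet, Paramaguru, and Sampathkumar~\cite{HPS} in the language of detectable labelings.
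Baudon et al.~\cite{BBPW} observed that, on regular graphs, the problem coincides with locally irregular $2$-edge-coloring.
Ahadi et al.~\cite{ADSS} proved the latter problem NP-complete on planar graphs.
Madarasi and Simon~\cite{MS} imposed the cubic and planar restrictions simultaneously, and theirs is the only earlier proof of Theorem~\ref{thm:main} that we know.

We take two ideas from~\cite{MS}: the choice of the source problem and the variable gadget.
Our ring with $d$ junctions is their $d$-port synchronizer, which they define for $d\in\{2,3\}$; we prove its properties directly for all $d$.
We believe that its building block, the rhombus, goes back to the reduction in~\cite{HPS}.
Lemma~\ref{lem:path} is a form of the familiar double counting of edge weights over the two sides of a bipartite graph.

\section{NP-completeness for simple cubic planar graphs}

We first pass to the weights $\pm1$ and prove the identity for paths.
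We then give the reduction.
The following change of weights is standard; compare~\cite{BBPW} and~\cite[Proposition~2.1]{MS}.

\begin{proposition}\label{prop:signs}
  A cubic graph has a proper $\{a,b\}$-edge-weighting if and only if it has a proper $\{-1,1\}$-edge-weighting.
\end{proposition}
\begin{proof}
  Replacing the weights $-1$ and $1$ by $a$ and $b$ changes each label $z$ into $\frac32(a+b)+\frac12(b-a)z$.
  This is an injective function of $z$.
\end{proof}

From now on, all weights are $\pm1$.
Call a vertex of a cubic graph \emph{pure} if its three edges have the same weight, and \emph{mixed} otherwise.
A pure vertex has label $\pm3$.
A mixed vertex has label $\pm1$, and this label is the weight of two of its edges.
Two pure vertices joined by an edge $e$ would both have label $3w(e)$.
Hence, under a proper weighting, \emph{every neighbor of a pure vertex is mixed, and adjacent mixed vertices have opposite labels}.

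\begin{lemma}\label{lem:path}
  Let $v_1\dots v_k$ be a path of mixed vertices in a properly weighted cubic graph, and let $h_i$ be the total weight of the edges at $v_i$ that are not on the path.
  Then
  \[
    h_1-h_2+\dots+(-1)^{k-1}h_k=k\,z(v_1).
  \]
\end{lemma}
\begin{proof}
  Consider $z(v_1)-z(v_2)+\dots+(-1)^{k-1}z(v_k)$.
  This sum equals the left side because the weight of each path edge cancels.
  It equals the right side because consecutive labels are opposite.
\end{proof}

\begin{theorem}[Madarasi and Simon~\cite{MS}]\label{thm:main}
  Let $a$ and $b$ be any fixed distinct integers.
  The existence of a proper $\{a,b\}$-edge-weighting is NP-complete on simple cubic planar graphs.
\end{theorem}
\begin{proof}
  A proper weighting is a certificate, so the problem belongs to NP.
  By Proposition~\ref{prop:signs}, we may prove hardness for the weights $\pm1$.

  We reduce from planar \textsc{Monotone 2-in-4-SAT}.
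  Its input $\Phi$ is a list of clauses, each consisting of four unnegated variables that need not be distinct.
  The \emph{formula graph}, which joins each clause to each of its variables by one edge per occurrence, is required to be planar.
  An assignment \emph{satisfies} $\Phi$ if it makes exactly two occurrences true in each clause.
  Deciding whether such an assignment exists is NP-complete~\cite[Theorem~21]{Scheffler}; see also~\cite{KKW}.
  We write $1$ for true and $-1$ for false, so that a clause is satisfied exactly when its four values sum to zero.

  The two gadgets are illustrated in Figure~\ref{fig:gadgets}.
  We analyze each as a subgraph of a cubic graph, and call the edges leaving it \emph{port edges}.

  \begin{figure}[ht]
    \centering
    \begin{tikzpicture}
      \node[pure,label=below:$j_i$] (j) at (0,0) {};
      \node[mixed,label=below:$u$] (u) at (1.2,0) {};
      \node[pure,label=above:$p$] (p) at (2.4,0.9) {};
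      \node[mixed,label=below:$q$] (q) at (2.4,-0.9) {};
      \node[mixed,label=below:$v$] (v) at (3.6,0) {};
      \node[pure,label=below:$j_{i+1}$] (k) at (4.8,0) {};
      \draw (j)--node[wt,above]{$s$}(u);
      \draw (u)--node[wt,above left]{$s$}(p);
      \draw (p)--node[wt,above right]{$s$}(v);
      \draw (v)--node[wt,above]{$s$}(k);
      \draw (p)--node[wt,right]{$s$}(q);
      \draw (u)--node[wt,pos=0.65,below left]{$-s$}(q);
      \draw (q)--node[wt,pos=0.35,below right]{$-s$}(v);

      \begin{scope}[xshift=8.2cm]
        \node[mixed,label=below:$c_1$] (c1) at (0,0) {};
        \node[mixed,label=below:$c_2$] (c2) at (1.5,0) {};
        \node[mixed,label=above:$c_3$] (c3) at (3,0) {};
        \node[mixed,label=below:$c_4$] (c4) at (4.5,0) {};
        \node[pure,label=left:$x_1$] (a1) at (-1.2,0.9) {};
        \node[pure,label=left:$x_2$] (a2) at (-1.2,-0.9) {};
        \node[pure,label=right:$x_3$] (a3) at (3,-1.2) {};
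        \node[pure] (b1) at (1.5,1.3) {};
        \node[pure] (b2) at (4,1.3) {};
        \node[pure] (b3) at (5,1.3) {};
        \draw[very thick] (c1)--node[wt,above]{$s_3$}(c2);
        \draw[very thick] (c2)--node[wt,above]{$-s_3$}(c3);
        \draw[very thick] (c3)--node[wt,below]{$-s_4$}(c4);
        \draw (a1)--node[wt,above right]{$s_1$}(c1);
        \draw (a2)--node[wt,above left]{$s_2$}(c1);
        \draw (a3)--node[wt,left]{$s_3$}(c3);
        \draw (b1)--node[wt,left]{$s_4$}(c2);
        \draw (b2)--node[wt,left]{$s_4$}(c4);
        \draw (b3)--node[wt,right]{$s_4$}(c4);
        \draw[dashed,rounded corners] (1.15,1.02) rectangle (5.35,1.58);
        \node at (2.75,1.3) {$x_4$};
      \end{scope}
    \end{tikzpicture}
    \caption{Left: one rhombus of a ring.
    Right: the path of a clause $(x_1,x_2,x_3,x_4)$, with its six port edges ending at junctions in the rings of these variables.
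    The weights are those given by a satisfying assignment; black vertices are pure and white vertices are mixed.}
    \label{fig:gadgets}
  \end{figure}

  A \emph{rhombus} consists of two triangles $upq$ and $vpq$ sharing the edge $pq$; its \emph{tips} are $u$ and $v$.
  The variable gadget is a \emph{ring}, made of $d\geq1$ vertices $j_1,\dots,j_d$, called \emph{junctions}, and $d$ disjoint rhombi.
  The $i$-th rhombus is attached by the edges $j_iu$ and $vj_{i+1}$, with indices modulo $d$.
  Each junction has one port edge.
  For every $d$, the ring is simple and has a planar drawing with all junctions on the outer face.

  \begin{claim}\label{claim:ring}
    Under a proper weighting, all junctions of a ring are pure and all its port edges have the same weight.
    Conversely, given a common weight $s$ on the port edges, the edges of the ring can be made proper with all junctions pure.
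  \end{claim}
  \begin{proof}
    Consider the $i$-th rhombus under a proper weighting.
    If both tips were pure, then $z(p)=z(q)$.
    So some tip is mixed, and since the triangle containing it has three distinct labels, one of $p$ and $q$ is pure.
    Say that $p$ is pure, with edges of weight $r$.
    Its neighbors $u,q,v$ form a path of mixed vertices, and Lemma~\ref{lem:path} gives
    \[
      w(j_iu)+r+w(vj_{i+1})=3z(u).
    \]
    All terms on the left are $\pm1$, so $w(j_iu)=w(vj_{i+1})=z(u)=z(v)$.

    A mixed junction $j$ would have two edges of weight $z(j)$.
    At least one of them would lead to a tip, and that tip would also have label $z(j)$.
    Thus all junctions are pure, and the equalities $w(j_iu)=w(vj_{i+1})$ carry one weight around the ring.

    For the converse, put $-s$ on $uq$ and $qv$ in each rhombus and $s$ on all other edges.
    The vertices $u,p,q,v$ receive the labels $s,3s,-s,s$, and the junctions receive $3s$.
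  \end{proof}

  The clause gadget is a path $c_1c_2c_3c_4$.
  It has two port edges at each end and one at each inner vertex.

  \begin{claim}\label{claim:clause}
    Suppose that the six port edges lead to pure vertices and have weights
    \[
      s_1,s_2\text{ at }c_1,\qquad s_4\text{ at }c_2,\qquad s_3\text{ at }c_3,\qquad s_4,s_4\text{ at }c_4.
    \]
    If the weighting is proper, then $s_1+s_2+s_3+s_4=0$.
    Conversely, if this sum is zero, then some weighting of the three path edges makes them and the six port edges proper.
  \end{claim}
  \begin{proof}
    Under a proper weighting, each $c_i$ is mixed because it has a pure neighbor.
    Lemma~\ref{lem:path} gives $(s_1+s_2)-s_4+s_3-2s_4=4z(c_1)$, that is,
    \[
      s_1+s_2+s_3+s_4=4\bigl(z(c_1)+s_4\bigr)\in\{-8,0,8\}.
    \]
    The left side has absolute value at most $4$, so it is zero.

    For the converse, give $c_1c_2$, $c_2c_3$, $c_3c_4$ the weights $s_3$, $-s_3$, $-s_4$.
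    As $s_1+s_2+s_3=-s_4$, the labels along the path are $-s_4,s_4,-s_4,s_4$.
    The other endpoints of the port edges have labels $\pm3$.
  \end{proof}

  To build the graph $G_\Phi$, discard the unused variables and fix a planar embedding of the formula graph.
  For each clause, let $x_1,x_2,x_3,x_4$ be its variables in the cyclic order of its edges.
  Replace the fourth edge by three parallel copies, so that the edges lead in cyclic order to $x_1,x_2,x_3,x_4,x_4,x_4$.
  Expand the clause vertex into a path $c_1c_2c_3c_4$, and attach these six edges to $c_1,c_1,c_3,c_4,c_4,c_2$, respectively.
  This is the cyclic order of the port edges in Figure~\ref{fig:gadgets}, so no crossing arises.
  Then replace each variable vertex, now of some degree $d$, by a ring with $d$ junctions, attaching its edges to distinct junctions in cyclic order.

  The resulting graph $G_\Phi$ is planar and cubic.
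  It is simple because the gadgets are simple and disjoint and no two port edges share a junction.
  It has $4+6\cdot5=34$ vertices per clause and is computable in polynomial time.

  Suppose that $\Phi$ has a satisfying assignment.
  Weight each port edge by the value of its variable.
  The second parts of Claims~\ref{claim:ring} and~\ref{claim:clause} extend these weights to a proper weighting of $G_\Phi$.

  Conversely, take a proper weighting of $G_\Phi$.
  By Claim~\ref{claim:ring}, all junctions are pure, and the port edges of each ring have a common weight.
  Assign that weight to the corresponding variable.
  By Claim~\ref{claim:clause}, the four values in every clause sum to zero, so $\Phi$ is satisfied.
\end{proof}

\begin{corollary}[Madarasi and Simon~\cite{MS}]\label{cor:irregular}
  The existence of a locally irregular $2$-edge-coloring is NP-complete on simple cubic planar graphs.
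\end{corollary}
\begin{proof}
  Use $-1$ and $1$ both as colors and as weights.
  A vertex $v$ of a cubic graph is incident with $(3+s\,z(v))/2$ edges of color $s$.
  Hence the coloring is locally irregular exactly when the weighting is proper, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
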